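\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title{Exact Conditions for the Comparative Statics of Information Acquisition and Risk Aversion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} An agent with random wealth can buy a signal before choosing an asset. Cabrales, Curello, Gossner, and Serrano (2026) give sufficient conditions on the wealth distribution for her willingness to pay to be monotone in risk aversion when the assets are ordered around a common crossing point. We find necessary and sufficient conditions. For investments, the ordering can be dropped. Willingness to pay decreases with risk aversion among all agents exactly when the density of wealth is log concave, and among risk-averse agents exactly when its distribution function is log concave. Under decreasing absolute risk aversion, it does so for every distribution. For ordered insurance menus, willingness to pay increases with risk aversion exactly when the slope of the log density never falls by more than twice any later hazard rate. This condition is strictly weaker than downward log convexity and admits logistic and Laplace wealth. We also give sufficient conditions for unordered menus of insurances and for investments with random payoffs.

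\section{Introduction}

Who pays more for information about the economy, a cautious agent or a bold one? Cabrales, Curello, Gossner, and Serrano (2026), henceforth CCGS, show that the answer turns on what the information is used to buy. If the assets are investments and background wealth has a log-concave density, the less risk-averse agent pays more. If the assets are insurances and the density is log convex on a support that is unbounded below, the more risk-averse agent pays more.

Both results assume that the assets are completely ordered and cross at one wealth level, which excludes a typical list of options with different strikes. The first result also excludes lognormal and Pareto wealth, and the second excludes every distribution that is unbounded above. CCGS construct reversals for particular tails, but they do not determine which distributions support either conclusion.

We determine these distributions. For investments, we show that the information problem reduces to a choice about a lottery that is independent of wealth. The reduction needs no order on the menu. It shows that log concavity of the density is the exact condition for arbitrary increasing utilities, and that log concavity of the distribution function is the exact condition for concave utilities. If either agent has decreasing absolute risk aversion, no condition is needed.

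For insurance, log convexity is not the exact condition. An agent who declines insurance when uninformed must care about the good outcomes that insurance would take away. She then also bears the price of information in those outcomes. The hazard rate of wealth measures this cost, and it sets the amount of log concavity that the comparative static can tolerate. Under logistic wealth, for example, willingness to pay falls with risk aversion for investments and rises with it for ordered insurance menus.

Section~\ref{sec:examples} gives two examples, and Section~\ref{sec:environment} describes the model. Section~\ref{sec:main} states the theorems and proves sufficiency. Section~\ref{sec:reversals} supplies the reversals that establish necessity. Section~\ref{sec:extensions} treats particular distributions and random payoffs. Sections~\ref{sec:literature} and~\ref{sec:conclusion} discuss earlier work and open questions. The remaining proofs are in the appendices.

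\section{Motivating Examples}\label{sec:examples}

\begin{example}[Calls with different strikes]
Wealth is lognormal. An investor may hold one of several calls with net payoffs $(w-K_i)^+-\pi_i$, or none. The break-even points $K_i+\pi_i$ differ and the density is not log concave, so both hypotheses of the investment theorem of CCGS fail. The distribution function, however, is log concave. Theorem~\ref{thm:investment} shows that, of two risk-averse investors who hold no call when uninformed, the more risk-averse one pays weakly less for any signal with monotone likelihood ratios.
\end{example}

\begin{example}[Insurance with two exponential tails]\label{ex:laplace}
The density of wealth is continuous, proportional to $e^{\alpha w}$ for $w\le0$ and to $e^{-\gamma w}$ for $w\ge0$, with $\alpha,\gamma>0$. It is neither log convex nor super-exponential on the left, so neither the insurance theorem nor the insurance reversal of CCGS applies. Theorem~\ref{thm:insurance} shows that willingness to pay increases with risk aversion for all ordered insurance menus if and only if $\alpha\le\gamma$. The left tail must be at least as heavy as the right tail.
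\end{example}

\section{Environment}\label{sec:environment}

We use the model of CCGS. Wealth $W$ has distribution function $F$, density $f$, and a finite mean. Write
\[
\omega=\sup\{w:F(w)<1\},\qquad S=1-F,\qquad \Delta(t,t')=F(t')-F(t).
\]
The class $U$ consists of the strictly increasing, locally absolutely continuous, $F$-integrable functions $u:\R\to\R$ with $\limsup_{m\to\infty}u(m)/m<\infty$. We call $(u,v)\in U^2$ a \emph{ranked pair} if $u$ is more risk averse than $v$, that is, an increasing concave transformation of $v$. In that case
\begin{equation}\label{eq:rho}
u'=\rho v'\quad\text{a.e., for some positive nonincreasing }\rho,
\end{equation}
and $u$ is bounded above by an increasing affine function of $v$. A utility $u$ has \emph{decreasing absolute risk aversion} (DARA) if it is more risk averse than $u(\cdot+y)$ for every $y>0$. Constant absolute risk aversion is included.

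An \emph{asset} is an $F$-integrable map $b:\R\to\R$. It is an \emph{investment} if it is nondecreasing. It is an \emph{insurance} if it is nonincreasing and $w+b(w)$ is nondecreasing, which makes it continuous. A \emph{menu} is an $L^1(F)$-compact set $B$ of assets that contains the status quo $\mathbf 0$.

A menu of insurances is \emph{ordered} if there are $w^*\in[-\infty,\infty]$ and a complete ranking of $B$ in which higher-ranked assets pay weakly more at every $w\le w^*$ and weakly less at every $w\ge w^*$. Ordered menus of investments are defined by exchanging ``more'' and ``less.'' The two theorems of CCGS concern ordered menus only.

An \emph{experiment} generates a signal $\chi$ in a finite set $X\subset\R$, with $\Pr(\chi=x\mid W=w)=h_w(x)$. Each signal has positive probability, and all experiments have monotone likelihood ratios:
\begin{equation}\label{eq:mlr}
h_w(x)h_{w'}(x')\ge h_w(x')h_{w'}(x)\qquad\text{for }w\le w',\ x\le x'.
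\end{equation}
We write $\E_x$ for expectation conditional on $\chi=x$.

\subsection{Willingness to Pay}

At price $\mu\ge0$, a strategy $\beta\in B^X$ yields terminal wealth $T=W+\beta_\chi(W)-\mu$. Its \emph{surplus} for $u$ is $\E u(T)-\E u(W)\in[-\infty,\infty)$. We take two facts from Proposition~1 of CCGS and its proof. A surplus-maximizing strategy exists at every price. There is a number $M(u)\ge0$ such that the maximal surplus is positive for $\mu<M(u)$ and negative for $\mu>M(u)$.

The number $M(u)$ is the willingness to pay for information of an agent who chooses the zero asset under zero information:
\begin{equation}\tag{ZAZI}\label{eq:zazi}
\E u(W+b(W))\le\E u(W)\qquad\text{for all }b\in B.
\end{equation}

\subsection{Comparative Statics}

Fix $F$, a class of menus, and a class of ranked pairs. Willingness to pay \emph{decreases with risk aversion} if $M(u)\le M(v)$ for every experiment, every menu in the class, and every pair in the class whose members both satisfy \eqref{eq:zazi}. It \emph{increases with risk aversion} if $M(u)\ge M(v)$ in all these cases.

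\section{Main Comparative-Statics Results}\label{sec:main}

We state the results for investments and then for insurance. We next present the lemmas behind them and prove sufficiency.

\subsection{Arbitrary Menus of Investments}

For $a,\ell>0$, let
\[
G_u(a)=\E u(W+a)-\E u(W)\in(0,\infty),\qquad L_u(\ell)=\E u(W)-\E u(W-\ell)\in(0,\infty].
\]
The ratio $L_u(\ell)/G_u(a)$ gives the odds that $u$ requires to accept a bet, independent of $W$, that wins $a$ or loses $\ell$. Consider the condition that $u$ always requires weakly better odds than $v$:
\begin{equation}\tag{I}\label{eq:I}
\frac{L_u(\ell)}{G_u(a)}\ge\frac{L_v(\ell)}{G_v(a)}\qquad\text{for all }a,\ell>0.
\end{equation}

\begin{theorem}\label{thm:pair}
Fix $F$ and a ranked pair $(u,v)$. If \eqref{eq:I} holds, then $M(u)\le M(v)$ for every menu of investments and every experiment. If $v$ is unbounded below, in particular if it is concave, then \eqref{eq:I} is also necessary for this conclusion, even among menus for which both agents satisfy \eqref{eq:zazi}.
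\end{theorem}

Condition \eqref{eq:I} involves neither assets nor signals. Imposing it on a class of agents gives the exact restriction on background risk.

\begin{theorem}\label{thm:investment}
For arbitrary menus of investments, willingness to pay decreases with risk aversion
\begin{enumerate}[label=(\roman*)]
\item among all ranked pairs if and only if $F$ has a log-concave density;
\item among all concave ranked pairs if and only if $F$ is log concave;
\item for every $F$, among ranked pairs in which at least one utility has DARA.
\end{enumerate}
The conditions in (i) and (ii) remain necessary for ordered menus $\{\mathbf 0,b\}$ and two signals.
\end{theorem}

Theorem~1 of CCGS is the ``if'' part of (i) for ordered menus.

\subsection{Insurance and the Hazard Rate}

Let $s=(\log f)'$ be the slope of the log density and $\eta=f/S$ the hazard rate.

\begin{definition}
$F$ satisfies the \emph{hazard condition} if it has a density that is positive and locally Lipschitz on $(-\infty,\omega)$, and
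\begin{equation}\tag{H}\label{eq:H}
s(w_1)-s(w_2)\le2\eta(w_3)
\end{equation}
for all $w_1<w_2<w_3<\omega$ such that $s(w_1)$ and $s(w_2)$ exist.
\end{definition}

\begin{theorem}\label{thm:insurance}
For ordered menus of insurances, willingness to pay increases with risk aversion among all ranked pairs if and only if $F$ satisfies the hazard condition. The condition remains necessary for menus $\{\mathbf 0,b\}$ and two signals.
\end{theorem}

Call $f$, or $F$, \emph{downward log convex} if it is positive and log convex on $(-\infty,\omega)$. Theorem~2 of CCGS assumes this of $f$. It is the case in which the left side of \eqref{eq:H} is never positive.

An informal calculation explains the factor two. Let an insurance pay a small amount $a$ in bad states, where it is bought with small probability $q$. Information lowers the probability of ending below a low cutoff $w$ by about $f(w)[qa(1-as(w)/2)-\mu]$. If this is zero at $w_1$, then at $w_2$ it is about $\mu af(w_2)[s(w_1)-s(w_2)]/2$. An agent who puts unit weight on the cutoff $w_2$ would insure without information, unless she also puts weight at least $af(w_2)/S(w_3)$ on a higher cutoff $w_3$. At that cutoff, the price costs her at least $\mu af(w_2)\eta(w_3)$. Condition \eqref{eq:H} says that this cost absorbs her gain.

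Under log convexity we can also drop the order on the menu.

\begin{theorem}\label{thm:unordered}
For arbitrary menus of insurances, willingness to pay increases with risk aversion
\begin{enumerate}[label=(\roman*)]
\item among all ranked pairs if $f$ is downward log convex;
\item among all concave ranked pairs if $F$ is downward log convex.
\end{enumerate}
\end{theorem}

The hypothesis of (i) implies that of (ii), because $F(w)=\int_0^\infty f(w-t)\dd t$ and mixtures preserve log convexity. Under either one, $\omega<\infty$ and $F$ is convex below $\omega$, so we may take $f$ nondecreasing there.

\subsection{A Reduction to Independent Risks}

We replace the asset chosen after each signal by its certainty equivalent. These numbers are monotone in the signal even when the assets cannot be ranked, because the asset chosen after one signal is available after every other. A second use of certainty equivalents then removes the dependence on wealth. The lemmas of this subsection are proved in Appendix~\ref{app:reduction}.

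\begin{lemma}[Certainty equivalents]\label{lem:ce}
Let $(u,v)$ be a ranked pair and let $P$ be the prior or a posterior. Let $g$ be nondecreasing, with $F$-integrable positive part and $\int u(w+g(w))\dd P$ finite. There is a unique $c\in\R$ with $\int u(w+c)\dd P=\int u(w+g(w))\dd P$, and it satisfies $\int v(w+c)\dd P\le\int v(w+g(w))\dd P$.
\end{lemma}

\begin{lemma}[Reduction for investments]\label{lem:inv}
Let $(u,v)$ be a ranked pair. Let $(g_x)_{x\in X}$ be nondecreasing functions with $F$-integrable positive parts. Suppose that $\E_xu(W+g_x(W))$ is finite and at least $\E_xu(W+g_{x'}(W))$ for all $x,x'$. Then there is a bounded random variable $Y$, independent of $W$, such that
\[
\E u(W+Y)=\E u(W+g_\chi(W)),\qquad \E v(W+Y)\le\E v(W+g_\chi(W)).
\]
\end{lemma}

For insurances, we first truncate utility at the highest wealth that an informed agent can reach.

\begin{lemma}[Reduction for insurances]\label{lem:ins}
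Let $F$ be downward log convex, $(u,v)$ a ranked pair, and $B$ a menu of insurances for which $v$ satisfies \eqref{eq:zazi}. Let $T$ be terminal wealth under a strategy that is optimal for $v$ at price $\mu>0$. Put $\bar m=\omega-\mu$, $\bar u(m)=u(\min\{m,\bar m\})$, and $\bar v(m)=v(\min\{m,\bar m\})$. Then there is a bounded $Y\ge-\mu$, independent of $W$, such that
\[
\E\bar v(W+Y)=\E v(T),\qquad \E\bar u(W+Y)\le\E u(T).
\]
\end{lemma}

To compare attitudes toward $Y$, we use a known property of the likelihood-ratio and reversed-hazard-rate orders; see Cap\'era\`a (1988) and Shanthikumar and Yao (1991).

\begin{lemma}[Weighted ratios]\label{lem:ratio}
Let $(u,v)$ be a ranked pair, let $p_1,p_2\ge0$ be integrable on $\R$, and put $P_i(t)=\int_{-\infty}^tp_i$. Suppose that either
\begin{enumerate}[label=(\roman*)]
\item $p_1(t)p_2(t')\ge p_1(t')p_2(t)$ for all $t\le t'$; or
\item $v$ is concave and $P_1(t)P_2(t')\ge P_1(t')P_2(t)$ for all $t\le t'$.
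\end{enumerate}
Then $\int u'p_1\int v'p_2\ge\int v'p_1\int u'p_2$, where the integrals may be infinite and $0\cdot\infty=0$.
\end{lemma}

\subsection{Aggregation under the Hazard Condition}

Theorem~\ref{thm:insurance} needs a different argument. CCGS observe that log convexity orders the relative masses of two adjacent intervals as the intervals move. The hazard condition limits how far this ordering can fail. Put
\[
\Lambda(w)=\inf_{w\le t<\omega}\eta(t).
\]

\begin{lemma}[Adjacent masses]\label{lem:mass}
Under the hazard condition, for all $d>0$ and $t<m<t'<\omega$,
\[
\frac{\Delta(t-d,m-d)}{\Delta(t-d,t'-d)}\ge\exp\Bigl(-\int_m^{t'}\Lambda\Bigr)\frac{\Delta(t,m)}{\Delta(t,t')}.
\]
\end{lemma}

The next lemma extends this bound to thresholds that depend on the signal. Both are proved in Appendix~\ref{app:aggregation}.

\begin{lemma}[Aggregation]\label{lem:agg}
Assume the hazard condition. Let $d,\mu>0$, $-\infty\le z<m$, $m+\mu<\omega$, and $1-e^{-\mu\Lambda(m+\mu)}\le\theta\le1$. Let $t_x\in[z,m+\mu]$ be nondecreasing in $x$. If $\Pr(W\le t_\chi-d)\ge F(m-d)$, then
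\[
F(m)-\Pr(W\le t_\chi)\le\theta\,\Delta(z,m).
\]
\end{lemma}

\subsection{Proofs of the Main Theorems}

The necessity claims are Propositions~\ref{prop:pair}--\ref{prop:ins} in Section~\ref{sec:reversals}. Here we prove sufficiency. Facts (F1)--(F4) are collected in Appendix~\ref{app:facts}.

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:pair}]
Put $\lambda=\inf_{a>0}G_v(a)/G_u(a)\ge0$. Then $G_v\ge\lambda G_u$, and \eqref{eq:I} gives $L_v(\ell)\le\lambda L_u(\ell)$ whenever $L_u(\ell)$ is finite. Hence
\begin{equation}\label{eq:lambda}
\E v(W+y)-\E v(W)\ge\lambda\,[\E u(W+y)-\E u(W)]
\end{equation}
whenever $\E u(W+y)$ is finite. Let $0\le\mu<M(u)$ and let $\beta$ be optimal for $u$. Its value is finite, so it is optimal after each signal. Apply Lemma~\ref{lem:inv} to $g_x=\beta_x-\mu$ and integrate \eqref{eq:lambda} over the distribution of $Y$. The surplus of $\beta$ for $v$ is at least $\lambda$ times its surplus for $u$, and so is nonnegative. Thus $\mu\le M(v)$.
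\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:investment}]
We verify \eqref{eq:I}. Put $A_u(y)=\int u'(m)f(m-y)\dd m$. By Tonelli's theorem, $G_u(a)=\int_0^aA_u$ and $L_u(\ell)=\int_{-\ell}^0A_u$. In cases (i) and (ii), log concavity gives the corresponding hypothesis of Lemma~\ref{lem:ratio} for $p_i=f(\cdot-y_i)$ with $y_1<y_2$. So $A_u(y_1)A_v(y_2)\ge A_v(y_1)A_u(y_2)$. Integrating over $y_1\in(-\ell,0)$ and $y_2\in(0,a)$ gives \eqref{eq:I}.

In case (iii), \eqref{eq:I} is due to Kihlstrom, Romer, and Williams (1981). We include the argument of Pratt (1988), which covers all of $U$. If \eqref{eq:I} fails, some independent binary bet $Y$ has $\E u(W+Y)>\E u(W)$ and $\E v(W+Y)<\E v(W)$. Let $u_0\in\{u,v\}$ have DARA and define $g$ by $u_0(w+g(w))=\E u_0(w+Y)$. The function $g$ is bounded. Jensen's inequality shows that it is nondecreasing, that $u(w+g(w))\ge\E u(w+Y)$, and that $v(w+g(w))\le\E v(w+Y)$. Lemma~\ref{lem:ce} then gives a constant $c$ with $\E u(W+c)>\E u(W)$ and $\E v(W+c)<\E v(W)$, which is impossible.
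\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:insurance}]
All expected utilities below are finite by (F4). If $w^*=-\infty$ or $w^*\ge\omega$, each asset has one sign on the support. Then \eqref{eq:zazi} makes each asset nonpositive almost surely, and $M(u)=M(v)=0$. So let $-\infty<w^*<\omega$. A nonincreasing asset ranked below $\mathbf 0$ must vanish. Every $b\in B$ is therefore nonnegative below $w^*$, zero at $w^*$, and nonpositive above it. It follows that
\begin{equation}\label{eq:between}
w+b(w)\text{ lies between }w\text{ and }w^*.
\end{equation}

Fix $0<\mu<M(v)$. As in CCGS, we select an optimal strategy for $v$ in which higher signals lead to lower-ranked assets. Start from any optimal strategy. Among the finitely many assets it uses, let $b_x$ be the lowest-ranked one that is optimal after $x$. Let $\beta_x$ be the highest-ranked of the $b_{x'}$ with $x'\ge x$. If $\beta_x=b_{x'}\ne b_x$, then $b_{x'}$ is strictly better than $b_x$ after $x'$, and by (F2) it is weakly better after $x$. So $\beta$ is optimal.

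Let $T$ be the resulting wealth and let $x_1=\min X$. Define $\theta=1-e^{-\mu\Lambda(w^*)}$ and
\[
N(m)=F(m)-\Pr(T\le m),\qquad D(m)=F(m)-\Pr(W+\beta_{x_1}(W)\le m).
\]
By (F3), $\int v'N>0$, and \eqref{eq:zazi} gives $\int v'D\le0$. By \eqref{eq:between}, $D\ge0$ below $w^*$ and $D\le0$ above it. Hence
\begin{equation}\label{eq:tailD}
\int_k^\infty v'D\le0\qquad\text{for every }k.
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
N(m_1)<0\text{ and }m>m_1\quad\Longrightarrow\quad N(m)\le\theta D(m).
\end{equation}

Suppose first that $m+\mu\ge w^*$. By \eqref{eq:between}, $T>m$ requires $W>m+\mu$, so $N(m)\le S(m+\mu)-S(m)\le0$. This proves the claim if $m<w^*$. If $m\ge w^*$, then $S(m+\mu)\le(1-\theta)S(m)$ and $D(m)\ge-S(m)$, which proves it again.

Suppose next that $m+\mu<w^*$. Let $t_x=\sup\{w:w+\beta_x(w)\le m+\mu\}$, with $\sup\varnothing=-\infty$. Then $\{T\le m\}=\{W\le t_\chi\}$. By \eqref{eq:between}, $t_x\le m+\mu$, and by the choice of $\beta$, $t_x$ is nondecreasing in $x$. Put $z=t_{x_1}$. If $z\ge m$, then $N(m)\le0\le\theta D(m)$. Otherwise put $d=m-m_1$. Since the assets are nonincreasing, $T\le m_1$ implies $W+d\le t_\chi$. Thus $\Pr(W\le t_\chi-d)\ge\Pr(T\le m_1)>F(m-d)$, and Lemma~\ref{lem:agg} gives $N(m)\le\theta\Delta(z,m)$. Finally, $W+\beta_{x_1}(W)\le m$ implies $W\le z$, so $\Delta(z,m)\le D(m)$. This proves \eqref{eq:claim}.

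Now fix $k$. Either $N\ge0$ below $k$, or \eqref{eq:tailD} and \eqref{eq:claim} give $\int_k^\infty v'N\le0$. In both cases $\int_{-\infty}^kv'N\ge0$. The function $\rho$ in \eqref{eq:rho} is a mixture of indicators of lower half-lines and of $\R$. By Fubini's theorem, $\int u'N\ge0$. Hence $\mu\le M(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unordered}]
Fix $0<\mu<M(v)$ and use the notation of Lemma~\ref{lem:ins}. For $y>-\mu$, put $\bar A_u(y)=\int_{-\infty}^{\bar m}u'(m)f(m-y)\dd m$, and define $\bar A_v$ likewise. These functions are positive and, by (F4), locally integrable. Moreover $\E\bar u(W+y)-\E\bar u(W)=\int_0^y\bar A_u$, and similarly for $v$.

For $-\mu<y<y'$, apply Lemma~\ref{lem:ratio} to the restrictions of $p_1=f(\cdot-y')$ and $p_2=f(\cdot-y)$ to $(-\infty,\bar m)$. Log convexity gives its hypothesis. So $\bar A_u/\bar A_v$ is nondecreasing on the set where both terms are finite. This ratio is at least $\rho(\bar m)$. Choose $\lambda\ge\rho(\bar m)$ between its values for $y<0$ and its values for $y>0$. Then
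\[
\E\bar u(W+y)-\E\bar u(W)\ge\lambda\,[\E\bar v(W+y)-\E\bar v(W)]\qquad\text{for all }y\ge-\mu,
\]
and $u-\bar u\le\lambda(v-\bar v)$. Together with Lemma~\ref{lem:ins}, these inequalities give
\[
\E u(T)-\E u(W)\ge\E\bar u(W+Y)-\E u(W)\ge\lambda\,[\E\bar v(W+Y)-\E v(W)]>0.
\]
Hence $\mu\le M(u)$.
\end{proof}

\section{Comparative-Statics Reversals}\label{sec:reversals}

CCGS reverse the investment result when the left tail is strictly log convex, and the insurance result when it is super-exponential. We obtain a reversal from every failure of the conditions in Theorems~\ref{thm:pair}--\ref{thm:insurance}, with no smoothness assumption on $f$. The assets and signals are adapted from theirs. The proofs are in Appendix~\ref{app:reversals}.

\subsection{Investments}

An independent bet can be imitated by a signal that sometimes certifies an investment as safe.

\begin{proposition}\label{prop:pair}
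Let $(u,v)$ be a ranked pair that violates \eqref{eq:I}, with $v$ unbounded below. There are an ordered menu of investments $\{\mathbf 0,b\}$ and a two-signal experiment for which both agents satisfy \eqref{eq:zazi} and $M(u)>M(v)$.
\end{proposition}

\begin{proposition}\label{prop:shape}
If $F$ has no log-concave density, some ranked pair with $v$ unbounded below violates \eqref{eq:I}. If $F$ is not log concave, the pair can be taken concave.
\end{proposition}

\subsection{Insurance}

Here the agents concentrate their marginal utility near three wealth levels, as in the calculation after Theorem~\ref{thm:insurance}.

\begin{proposition}\label{prop:ins}
If $F$ violates the hazard condition, there are an ordered menu of insurances $\{\mathbf 0,b\}$, a two-signal experiment, and a piecewise linear ranked pair $(u,v)$ satisfying \eqref{eq:zazi} such that $M(u)<M(v)$.
\end{proposition}

These utilities belong to $U$ but are not concave, unlike those in the super-exponential reversal of CCGS.

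\section{Extensions and Applications}\label{sec:extensions}

\subsection{Particular Distributions}

Theorem~\ref{thm:investment}(ii) covers every density that is nonincreasing on an interval support, such as the Pareto density, because $F$ is then concave there. It covers the lognormal distribution, because the logarithm of a normal distribution function is increasing and concave, and so is $\log w$.

The logistic distribution has $s=1-2F$ and $\eta=F$. Thus $s(w_1)-s(w_2)=2F(w_2)-2F(w_1)<2\eta(w_3)$, and the hazard condition holds. The density is also log concave, so Theorems~\ref{thm:investment}(i) and~\ref{thm:insurance} apply together. In Example~\ref{ex:laplace}, $s(w_1)-s(w_2)$ vanishes unless $w_1<0<w_2$. It then equals $\alpha+\gamma$, while $\eta(w_3)=\gamma$. This gives the threshold $\alpha\le\gamma$. The hazard condition fails for normal wealth and whenever wealth is bounded below.

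\subsection{Investments with Random Payoffs}

CCGS leave open the case of payoffs that are not determined by wealth. Let $\xi$ be independent of $(W,\chi)$, and let an asset pay $b(W,\xi)$, with $b$ measurable and nondecreasing in its first argument. This represents any payoff whose conditional distribution rises with wealth in the first-order sense and, given wealth, does not depend on the signal.

\begin{proposition}
Let $(u,v)$ be a concave ranked pair in which one utility has DARA. Let $B$ be a finite set of such assets containing $\mathbf 0$. Suppose that $b(W,\xi)$, $b(w,\xi)$, and $u(w+b(w,\xi)-\mu)$ are integrable for all $b\in B$, $w\in\R$, and $\mu\ge0$. For every $F$ and every experiment, if $u$ can obtain a positive surplus at some price, then $v$ can obtain a nonnegative surplus at that price.
\end{proposition}

\begin{proof}
Let $u_0\in\{u,v\}$ have DARA and define $g_b$ by $u_0(w+g_b(w))=\E u_0(w+b(w,\xi)-\mu)$. For $w<w'$, monotonicity of $b$ and Jensen's inequality give
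\[
\E u_0(w'+b(w',\xi)-\mu)\ge\E u_0(w'+b(w,\xi)-\mu)\ge u_0(w'+g_b(w)).
\]
So $g_b$ is nondecreasing. Its positive part is integrable, since $g_b(w)\le\E b(w,\xi)$. Replacing each $b-\mu$ by $g_b$ weakly raises the surplus of every strategy for $u$ and weakly lowers it for $v$. Take a strategy that is optimal for $u$ after this replacement. Condition \eqref{eq:I} holds under DARA, so Lemma~\ref{lem:inv} and \eqref{eq:lambda} show that its surplus for $v$ is nonnegative.
\end{proof}

\section{Related Literature}\label{sec:literature}

\paragraph{Information and risk aversion.}
The closest work is CCGS, which supplies the model, the distinction between investment and insurance, and the two theorems that we strengthen. Their proofs show that the distributions of informed and uninformed wealth cross once, and then apply Jewitt (1989). Cabrales, Gossner, and Serrano (2013) study the value of information to investors whose initial wealth is certain.

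\paragraph{Risk aversion with random wealth.}
Kihlstrom, Romer, and Williams (1981) and Nachman (1982) show that DARA preserves comparisons of risk aversion under independent background risk. Jewitt (1987) studies preservation through total positivity. Pratt (1988) gives necessary and sufficient conditions on utilities in the independent case and introduces the argument by conditional certainty equivalents; Lemma~\ref{lem:ce} is a version of his observation. The multiplier inequality \eqref{eq:lambda} is an instance of the diffidence method of Gollier and Kimball (2018).

\paragraph{Stochastic orders.}
Fact (F2) goes back to Karlin and Rubin (1956). Athey (2002) develops comparative statics under the two orders in Lemma~\ref{lem:ratio}. The monotonicity of certainty equivalents in Lemma~\ref{lem:inv} parallels the monotonicity of optimal values in beliefs in Lovejoy (1987).

\paragraph{What is added here.}
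Our contributions are the reductions of the information problem to independent risks, the resulting characterizations for investments, and the hazard condition with its necessity and sufficiency for ordered insurance menus.

\section{Conclusion}\label{sec:conclusion}

For the agents, experiments, and menus considered by CCGS, both comparative statics now have exact conditions: a log-concave density for investments and the hazard condition for insurance. For investments, the characterization extends to arbitrary menus and to concave utilities.

Two questions about insurance remain open. For unordered menus, we have shown that the hazard condition is necessary and that a downward-log-convex density is sufficient, but we do not know whether the hazard condition is sufficient. For concave utilities, Theorems~\ref{thm:insurance} and~\ref{thm:unordered} give two sufficient conditions, and we do not have an exact one.

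\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Athey, S. 2002. ``Monotone Comparative Statics under Uncertainty.'' \emph{Quarterly Journal of Economics} 117: 187--223.
\item Cabrales, A., G. Curello, O. Gossner, and R. Serrano. 2026. ``Comparative Statics of Information Acquisition and Risk Aversion.'' arXiv preprint, September.
\item Cabrales, A., O. Gossner, and R. Serrano. 2013. ``Entropy and the Value of Information for Investors.'' \emph{American Economic Review} 103: 360--377.
\item Cap\'era\`a, P. 1988. ``Tail Ordering and Asymptotic Efficiency of Rank Tests.'' \emph{Annals of Statistics} 16: 470--478.
\item Gollier, C., and M. S. Kimball. 2018. ``Toward a Systematic Approach to the Economic Effects of Risk: Characterizing Utility Functions.'' \emph{Journal of Risk and Insurance} 85: 397--430.
\item Jewitt, I. 1987. ``Risk Aversion and the Choice between Risky Prospects: The Preservation of Comparative Statics Results.'' \emph{Review of Economic Studies} 54: 73--85.
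\item Jewitt, I. 1989. ``Choosing between Risky Prospects: The Characterization of Comparative Statics Results, and Location Independent Risk.'' \emph{Management Science} 35: 60--70.
\item Karlin, S., and H. Rubin. 1956. ``The Theory of Decision Procedures for Distributions with Monotone Likelihood Ratio.'' \emph{Annals of Mathematical Statistics} 27: 272--299.
\item Kihlstrom, R. E., D. Romer, and S. Williams. 1981. ``Risk Aversion with Random Initial Wealth.'' \emph{Econometrica} 49: 911--920.
\item Lovejoy, W. S. 1987. ``Some Monotonicity Results for Partially Observed Markov Decision Processes.'' \emph{Operations Research} 35: 736--743.
\item Nachman, D. C. 1982. ``Preservation of `More Risk Averse' under Expectations.'' \emph{Journal of Economic Theory} 28: 361--368.
\item Pratt, J. W. 1988. ``Aversion to One Risk in the Presence of Others.'' \emph{Journal of Risk and Uncertainty} 1: 395--413.
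\item Shanthikumar, J. G., and D. D. Yao. 1991. ``Bivariate Characterization of Some Stochastic Order Relations.'' \emph{Advances in Applied Probability} 23: 642--659.
\end{list}

\appendix

\section{Four Standard Facts}\label{app:facts}

\paragraph{(F1)} \emph{We may write $\chi=x(W,\zeta)$, where $\zeta$ is uniform on $(0,1)$ and independent of $W$, and $x(\cdot,\cdot)$ is nondecreasing in each argument.} Summing \eqref{eq:mlr} over $x\le x_0<x'$ shows that $\sum_{x\le x_0}h_w(x)$ is nonincreasing in $w$. Take $x(w,\cdot)$ to be the quantile function of $h_w$.

\paragraph{(F2)} \emph{Let $\delta^+$ be $F$-integrable and $\E_x\delta(W)>0$. If $\delta\le0$ on a lower half-line and $\delta\ge0$ on its complement, then $\E_{x'}\delta(W)\ge0$ for $x'>x$. With the signs reversed, the same holds for $x'<x$.} In either case, integrating \eqref{eq:mlr} gives $\E_x\delta^-\,\E_{x'}\delta^+\ge\E_x\delta^+\,\E_{x'}\delta^-$. The claim follows from $\E_x\delta^+>\E_x\delta^-$.

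\paragraph{(F3)} \emph{If $u(T)$ and $u(T')$ are integrable, then}
\[
\E u(T)-\E u(T')=\int u'(m)\,[\Pr(T'\le m)-\Pr(T\le m)]\dd m,
\]
\emph{and the integral converges absolutely.} Apply Fubini's theorem to $u(T)-u(T')=\int_{T'}^Tu'$.

\paragraph{(F4)} \emph{If $F$ satisfies the hazard condition or is downward log convex, then $u(W+y)$ and $u(W+b(W)+y)$ are integrable for all $u\in U$, $y\in\R$, and insurances $b$.} Positive parts are integrable by the growth condition on $u$. The slope of $\log f$, or of $\log F$, is bounded above near $-\infty$. So $F(m+\ell)/F(m)$ is bounded for each $\ell>0$, and $\int_{-\infty}^0u'(m)F(m+\ell)\dd m$ is finite because $\int_{-\infty}^0u'F$ is. This bounds the negative part of $u(W-\ell)$. For an insurance, use $w+b(w)\ge\min\{w,0\}+b(0)$.

\section{Proofs of the Reduction Lemmas}\label{app:reduction}

\begin{proof}[Proof of Lemma~\ref{lem:ce}]
Put $V=\int u(w+g(w))\dd P$ and $J(c)=\int u(w+c)\dd P$. The function $J$ is continuous and strictly increasing where it is finite. It is finite at each value $g(z)$, since
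\[
u(w+g(z))\ge\min\{u(w+g(w)),\,u(z+g(z))\}.
\]
If $g$ is $P$-almost surely constant, there is nothing more to prove. Otherwise, monotone convergence gives $J(g(z))<V<J(g(z'))$ for low $z$ and high $z'$. So $J(c)=V$ for a unique $c$, and $g-c$ changes sign at some $w_0\in\R$. For $w\ne w_0$, the point $w+c$ lies between $w_0+c$ and $w+g(w)$. By \eqref{eq:rho},
\[
u(w+g(w))-u(w+c)\le\rho(w_0+c)\,[v(w+g(w))-v(w+c)].
\]
Each term is $P$-integrable, and the left side integrates to zero.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:inv}]
Let $c_x$ be the constant given by Lemma~\ref{lem:ce} for $g_x$ and the posterior after $x$. Replacing $g_\chi(W)$ by $c_\chi$ preserves the expected utility of $u$ and weakly lowers that of $v$.

We show that $c_x\le c_{x'}$ for $x<x'$. Fix $c<c_x$ and put $\delta(w)=u(w+g_x(w))-u(w+c)$. Either $\delta>0$ everywhere, or $\{\delta>0\}$ is a half-line that is bounded below. In the second case $\delta^+$ is $F$-integrable and $\E_x\delta(W)>0$, so (F2) applies. In both cases,
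\[
\E_{x'}u(W+c)\le\E_{x'}u(W+g_x(W))\le\E_{x'}u(W+g_{x'}(W))=\E_{x'}u(W+c_{x'}).
\]
Hence $c\le c_{x'}$. Let $c\uparrow c_x$.

By (F1), $w\mapsto c_{x(w,\zeta)}$ is nondecreasing for each $\zeta$. Its expected utility under the prior is finite for almost every $\zeta$. Let $Y(\zeta)$ be the constant that Lemma~\ref{lem:ce} assigns to it. Then $Y$ lies between $\min_xc_x$ and $\max_xc_x$. It is monotone in $\zeta$, hence measurable, and it is independent of $W$. Integrate the conclusions of Lemma~\ref{lem:ce} over $\zeta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ins}]
All expectations are finite by (F4). Let $\beta$ be the strategy and put $g_x=\beta_x-\mu$. If $z+b(z)\ge\omega$ for some $b\in B$ and $z<\omega$, then $b>0$ on $(-\infty,\omega)$, contrary to \eqref{eq:zazi}. So $w+g_x(w)<\bar m$ for all $w<\omega$, and truncation does not alter the utility of any informed choice.

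\emph{Step 1: one constant for each signal.} The function $J_x(c)=\E_x\bar v(W+c)$ is continuous, tends to $v(\bar m)$, and is strictly increasing while it is below that limit. By optimality, $J_x(-\mu)\le\E_x\bar v(W+g_x(W))<v(\bar m)$. So there is a unique $c_x\ge-\mu$ with $J_x(c_x)=\E_x\bar v(W+g_x(W))$.

The continuous function $g_x-c_x$ cannot have a constant strict sign on $(-\infty,\omega)$, so it vanishes at some $w_0$. Since $\beta_x$ is an insurance, $w+g_x(w)$ lies between $w+c_x$ and $w_0+c_x$. Therefore
\[
\bar u(w+g_x(w))-\bar u(w+c_x)\ge\rho(w_0+c_x)\,[\bar v(w+g_x(w))-\bar v(w+c_x)].
\]
It follows that $\E\bar v(W+c_\chi)=\E v(T)$ and $\E\bar u(W+c_\chi)\le\E u(T)$.

Let $x<x'$ and $c<c_{x'}$. Applying (F2) to $\bar v(w+g_{x'}(w))-\bar v(w+c)$, and then using optimality, gives $J_x(c)\le\E_x\bar v(W+g_{x'}(W))\le J_x(c_x)$. So $c\le c_x$, and $c_x$ is nonincreasing in $x$.

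\emph{Step 2: removing the dependence on wealth.} Fix $\zeta$ in (F1). Then $g(w)=c_{x(w,\zeta)}\ge-\mu$ is a nonincreasing step function. Define $c=Y(\zeta)$ by $\E\bar v(W+c)=\E\bar v(W+g(W))$. This number is unique because $W$ is unbounded below. It lies between the extreme values of $g$ and is monotone in $\zeta$. It remains to show that $\E\bar u(W+c)\le\E\bar u(W+g(W))$.

Put $C(m)=\Pr(W+g(W)\le m)-F(m-c)$ and $m_0=\inf\{w+g(w):g(w)<c\}\in(-\infty,\infty]$. For $m<m_0$, the inequality $w+g(w)\le m$ implies $w+c\le m$, so $C(m)\le0$.

Now let $m_0<m<\bar m$. On the half-line $\{g<c\}$, the map $w+g(w)$ jumps only downward and tends to infinity, so it takes the value $m$. Thus $g(m-y)=y$ for some $y\in[-\mu,c)$. The density of $W+g(W)$ at $m$ is then at least $f(m-y)$. This is at least $f(m-c)$, because $f$ is nondecreasing below $\omega$ and $m-y<\omega$. So $C$ is nondecreasing on $(m_0,\bar m)$.

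Consequently there is a finite $k\le\bar m$ with $C\le0$ below $k$ and $C\ge0$ on $(k,\bar m)$. By \eqref{eq:rho} and (F3),
\[
\E\bar u(W+c)-\E\bar u(W+g(W))=\int_{-\infty}^{\bar m}u'C\le\rho(k)\int_{-\infty}^{\bar m}v'C=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ratio}]
We first show that, for every $k$,
\begin{equation}\label{eq:split}
\int_{-\infty}^kv'p_1\int_k^\infty v'p_2\ge\int_{-\infty}^kv'p_2\int_k^\infty v'p_1.
\end{equation}
In case (i), integrate the hypothesis against $v'(t)v'(t')$. In case (ii), $v'$ is a mixture of indicators of lower half-lines and of $\R$. So it suffices to show that
\[
P_1(t)\,[P_2(t')-P_2(k)]\ge P_2(t)\,[P_1(t')-P_1(k)]\qquad\text{for }t\le k\le t'\le\infty.
\]
If $P_1(k)=0$, this is the hypothesis at $(t,t')$. Otherwise put $r=P_2(k)/P_1(k)$. The hypothesis gives $P_2(t)\le rP_1(t)$ and $P_2(t')-P_2(k)\ge r[P_1(t')-P_1(k)]$, and the inequality follows.

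Adding $\int_{-\infty}^kv'p_1\int_{-\infty}^kv'p_2$ to both sides of \eqref{eq:split} proves the conclusion with $v'\one_{(-\infty,k)}$ in place of $u'$. By \eqref{eq:rho}, $u'$ is a mixture of these functions over $k\le\infty$.
\end{proof}

\section{Proofs of the Aggregation Lemmas}\label{app:aggregation}

\begin{proof}[Proof of Lemma~\ref{lem:mass}]
The function $\Lambda$ is nondecreasing. It is locally Lipschitz, because its increment over an interval is at most the oscillation of $\eta$ there. Put $\sigma(w)=s(w-d)$. We claim that, almost everywhere on $(-\infty,\omega)$,
\begin{equation}\label{eq:two}
s\ge\sigma-2\Lambda\qquad\text{and}\qquad\Lambda'\ge(\sigma-\Lambda)\Lambda.
\end{equation}
The first inequality is \eqref{eq:H}. For the second, fix $w$ at which $s(w)$, $\sigma(w)$, and $\Lambda'(w)$ exist. We may assume $\sigma(w)>\Lambda(w)$. For almost every $y\in(w,\omega)$, \eqref{eq:H} gives
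\[
(\log\eta)'(y)=s(y)+\eta(y)\ge\sigma(w)-\eta(y).
\]
So to the right of $w$, $\eta$ increases wherever it is below $\sigma(w)$. Hence $\Lambda(w)\ge\min\{\eta(w),\sigma(w)\}$, which forces $\Lambda(w)=\eta(w)$. The nonnegative function $\eta-\Lambda$ then has a minimum at $w$. At that point $\Lambda'=\eta'=\Lambda(s+\Lambda)\ge\Lambda(\sigma-\Lambda)$. This proves \eqref{eq:two}.

For $w\in(t,\omega)$, define
\[
R_1(w)=\frac{f(w-d)}{\Delta(t-d,w-d)},\qquad R_2(w)=\frac{f(w)}{\Delta(t,w)},\qquad Z=R_1-R_2-\Lambda.
\]
Almost everywhere, $R_1'=\sigma R_1-R_1^2$ and $R_2'=sR_2-R_2^2$. By \eqref{eq:two},
\[
Z'\le\sigma Z-R_1^2+(R_2+\Lambda)^2=(\sigma-R_1-R_2-\Lambda)Z.
\]
Therefore the locally Lipschitz function
\[
w\longmapsto Z(w)\,\frac{\Delta(t-d,w-d)\,\Delta(t,w)}{f(w-d)}\,\exp\int_t^w\Lambda
\]
is nonincreasing. It tends to zero as $w\downarrow t$, since $Z(w)=O(1/(w-t))$ and the other factor is $O((w-t)^2)$. So $R_1\le R_2+\Lambda$. Integrating from $m$ to $t'$ proves the lemma.
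\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:agg}]
We may take $z$ finite. Otherwise, apply the finite case to $\max\{t_x,z'\}$ and let $z'\to-\infty$. Put $\varepsilon=\theta\Delta(z,m)$.

\emph{Step 1: constant thresholds.} For $z\le t<m<t'\le m+\mu$, write $p=\Delta(t,m)$ and $r=\Delta(m,t')$. Let $p_d$ and $r_d$ be the masses of the same intervals moved down by $d$. Lemma~\ref{lem:mass} gives $p_d(p+r)\ge(1-\theta)p(p_d+r_d)$. Since $\theta p\le\varepsilon$, this implies $pr_d-rp_d\le\varepsilon(p_d+r_d)$, that is,
\[
\frac{p-\varepsilon}{p_d}\le\frac{r+\varepsilon}{r_d}.
\]
Let $\kappa\ge0$ be the infimum of the right side over $t'$, and put $K(t)=\kappa F(t-d)-F(t)$. Then $p-\kappa p_d\le\varepsilon$ and $\kappa r_d-r\le\varepsilon$, so
\begin{equation}\label{eq:K}
K(t)\le K(m)+\varepsilon\qquad\text{for all }t\in[z,m+\mu].
\end{equation}

\emph{Step 2: thresholds that vary with wealth.} Fix $\zeta$ in (F1) and put $\tau(w)=t_{x(w,\zeta)}$, a nondecreasing step function. Define
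\[
A=\{w:w\le\tau(w)\},\qquad A'=\{w:[w,w+d]\subseteq A\}.
\]
Both sets are finite unions of intervals, and $A'$ contains every $w$ with $w\le\tau(w)-d$. The points $t^-=\inf(\R\setminus A)$ and $t^+=d+\sup A'$ lie in $[z,m+\mu]$. By their definitions,
\[
(-\infty,t^--d)\subseteq A'\subseteq(-\infty,t^+-d],\qquad (t^\pm-d,t^\pm)\subseteq A\setminus A'.
\]
Take $t=t^+$ if $\kappa\ge1$ and $t=t^-$ otherwise. Then
\begin{align*}
\kappa\Pr(W\in A')-\Pr(W\in A)&=(\kappa-1)\Pr(W\in A')-\Pr(W\in A\setminus A')\\
&\le(\kappa-1)F(t-d)-\Delta(t-d,t)=K(t).
\end{align*}
Using \eqref{eq:K} and integrating over $\zeta$, we obtain
\[
\kappa\Pr(W\le t_\chi-d)-\Pr(W\le t_\chi)\le\kappa F(m-d)-F(m)+\varepsilon.
\]
The hypothesis of the lemma now gives its conclusion.
\end{proof}

\section{Proofs of the Reversals}\label{app:reversals}

Both constructions use a menu $\{\mathbf 0,b\}$ and two signals, with $b\ge0$ almost surely after one of them. Call a strategy \emph{selective} if it takes $b$ exactly after that signal. Under \eqref{eq:zazi}, every other strategy has negative surplus at a positive price. This is clear for the two constant strategies, and taking $b$ only after the other signal is no better than always taking it.

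\begin{proof}[Proof of Proposition~\ref{prop:pair}]
Choose $a,\ell>0$ and $q\in(0,1)$ with
\[
\frac{L_u(\ell)}{G_u(a)}<\frac q{1-q}<\frac{L_v(\ell)}{G_v(a)}.
\]
Then $L_u(\ell)$ is finite, and so is $L_v(\ell)$, because an increasing affine function of $v$ bounds $u$ above. For $z$ with $0<F(z)<1$, let $b$ equal $-K<0$ below $z$, zero at $z$, and $a+\ell$ above $z$. Let the high signal have probability $q\one_{\{w>z\}}$. At price $\ell$, the selective strategy gives $u$ the surplus
\[
qG_u(a)-(1-q)L_u(\ell)-q\int_{-\infty}^z[u(w+a)-u(w-\ell)]\dd F(w),
\]
and similarly for $v$. The surplus is negative for $v$. It is positive for $u$ when $F(z)$ is small enough. Fix such a $z$. Both utilities are unbounded below, so both satisfy \eqref{eq:zazi} for large $K$. By dominated convergence, the selective strategy still has negative surplus for $v$ at some price $\mu\in(0,\ell)$. Thus $M(v)\le\mu<\ell\le M(u)$.
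\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shape}]
We prove the contrapositives. Fix $\delta\in(0,\infty]$ and put $\varphi(k)=\Delta(k-\delta,k)$, so that $\varphi=F$ when $\delta=\infty$. The function $p_n(m)=\exp(-n\operatorname{dist}(m,(-\delta,0]))$ is log concave. For $k_1<k_2$ and $\varepsilon>0$, define
\[
v'(m)=p_n(m-k_2)+\varepsilon,\qquad u'(m)=\frac{p_n(m-k_1)}{p_n(m-k_2)}\,v'(m).
\]
This is a ranked pair whose derivatives are bounded and bounded away from zero. It is concave when $\delta=\infty$. Suppose that all these pairs satisfy \eqref{eq:I}. By (F3), $G_u(a)=\int u'(m)\Delta(m-a,m)\dd m$ and $L_u(\ell)=\int u'(m)\Delta(m,m+\ell)\dd m$. Letting $\varepsilon\to0$ and then $n\to\infty$ gives
\[
\int_{k_1}^{k_1+\ell}\varphi\int_{k_2-a}^{k_2}\varphi\ge\int_{k_2}^{k_2+\ell}\varphi\int_{k_1-a}^{k_1}\varphi.
\]
Divide by $\ell$ and let $\ell\to0$. Since $\varphi$ is continuous,
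\begin{equation}\label{eq:phi}
\varphi(k_1)\int_{k_2-a}^{k_2}\varphi\ge\varphi(k_2)\int_{k_1-a}^{k_1}\varphi\qquad\text{for all }k_1<k_2,\ a>0.
\end{equation}

Taking $a$ large shows that $\varphi$ cannot vanish between two points where it is positive. Suppose that $\log\varphi$ is not concave on the interval $\{\varphi>0\}$. Then for some $\gamma$ and some $z_1<z_2<z_3$ in that interval, $\psi(k)=e^{-\gamma k}\varphi(k)$ satisfies $\psi(z_1)=\psi(z_3)>\psi(z_2)$. Let $k_1$ be the first minimizer of $\psi$ on $[z_1,z_2]$ and $k_2$ its first maximizer on $[z_2,z_3]$. For all small $t>0$,
\[
\frac{\varphi(k_1-t)}{\varphi(k_1)}>e^{-\gamma t}>\frac{\varphi(k_2-t)}{\varphi(k_2)},
\]
which contradicts \eqref{eq:phi}. So $\varphi$ is log concave.

The case $\delta=\infty$ proves the second claim. If \eqref{eq:I} holds for the pairs built from every finite $\delta$, then $\liminf_jj\,\Delta(w-1/j,w)$ is log concave in $w$ and equals $f$ almost everywhere. This proves the first.
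\end{proof}

For insurance, we first derive the hazard condition from an inequality that makes sense for every density. Let $\mathcal D$ be the set of $w<\omega$ at which $F$ has a finite derivative, and take $f=F'$ on $\mathcal D$.

\begin{lemma}\label{lem:regular}
Suppose that, for all $m_1<m_2<m_3$ in $\mathcal D$ and all $a,\kappa>0$,
\begin{equation}\label{eq:R}
\kappa\Delta(m_1-a,m_1)<f(m_1)\quad\Longrightarrow\quad(\kappa-\eta(m_3))\,\Delta(m_2-a,m_2)\le f(m_2).
\end{equation}
Then $F$ satisfies the hazard condition.
\end{lemma}

\begin{proof}
\emph{Step 1: bounds on the density.} Fix $a>0$ and $m_2\in\mathcal D$ with $f(m_2)>0$. Such points occur arbitrarily close to $\omega$. Fix $m_3\in\mathcal D$ above $m_2$. For large $\kappa$ the conclusion of \eqref{eq:R} fails, so $f(m)\le\kappa\Delta(m-a,m)\le\kappa$ for every $m\in\mathcal D$ below $m_2$. If $F$ were constant on $[z-a,z]$ for some $z<m_2$, we would have $f(m)\le\kappa\Delta(z,m)$ almost everywhere on $[z,m_2]$. Gr\"onwall's inequality would make $F$ constant there, contradicting $f(m_2)>0$. So $F$ is strictly increasing on $(-\infty,\omega)$, and \eqref{eq:R} becomes
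\begin{equation}\label{eq:Rprime}
\frac{f(m_1)}{\Delta(m_1-a,m_1)}\le\frac{f(m_2)}{\Delta(m_2-a,m_2)}+\eta(m_3).
\end{equation}
Given a compact interval $I\subset(-\infty,\omega)$, take $m_1$ to its left with $f(m_1)>0$ and $m_3$ to its right. For small $a$, the left side of \eqref{eq:Rprime} exceeds $\eta(m_3)+1$. Then $f(m)\ge\Delta(m-a,m)$ on $I\cap\mathcal D$. Hence $\psi=\log f$ is bounded on $I\cap\mathcal D$.

\emph{Step 2: increments of $\psi$.} Fix $d>0$ and $m_3\in\mathcal D$, and write $\eta_3=\eta(m_3)$. For $z<m<m_3$, put
\[
Q(z,m)=\frac{\Delta(z-d,m-d)}{\Delta(z,m)},\qquad r(z)=\frac{f(z-d)}{f(z)}.
\]
By \eqref{eq:Rprime}, $\partial_m\log Q\le\eta_3$ whenever $m,m-d\in\mathcal D$. If $z,z-d\in\mathcal D$, then $Q(z,m)\to r(z)$ as $m\downarrow z$, so $Q(z,z+a)\le r(z)e^{a\eta_3}$. For almost every $z<m_3-a$, it follows that
\[
\frac{\mathrm d}{\mathrm dz}\log Q(z,z+a)\le\eta_3+\frac{f(z)}{\Delta(z,z+a)}\Bigl(1-\frac{r(z)}{Q(z,z+a)}\Bigr)\le\eta_3+\eta_3\frac{af(z)}{\Delta(z,z+a)}.
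\]
By Step 1, the last fraction is locally bounded uniformly in small $a$. It tends to one almost everywhere as $a\to0$. Integrate over an interval of length $h$ and let $a\to0$. With $y=z-d$, we obtain
\begin{equation}\label{eq:increments}
\psi(y+h)-\psi(y)\le\psi(z+h)-\psi(z)+2\eta_3h
\end{equation}
whenever $y<z<z+h<m_3$ and the four arguments of $\psi$ lie in $\mathcal D$.

\emph{Step 3: regularity.} Since $\psi$ is locally bounded, the average of $\psi(\cdot+h)-\psi$ over a fixed compact interval is $O(h)$. Averaging \eqref{eq:increments} over $z$ in an interval to the right of $I$ bounds the increments of $\psi$ on $I\cap\mathcal D$ above by $Ch$, for some $C$ and all small $h$. Averaging over $y$ in an interval to the left of $I$ bounds them below by $-Ch$. So $\psi$ extends to a locally Lipschitz function on $(-\infty,\omega)$, and $\mathcal D$ is that whole interval. Dividing \eqref{eq:increments} by $h$ and letting $h\to0$ gives \eqref{eq:H}.
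\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ins}]
By Lemma~\ref{lem:regular}, \eqref{eq:R} fails for some $m_1<m_2<m_3$ in $\mathcal D$ and $a,\kappa>0$. Write $\Delta_i=\Delta(m_i-a,m_i)$. We can choose $\pi>0$ such that
\begin{equation}\label{eq:three}
\kappa\Delta_1<f(m_1),\qquad\kappa\Delta_2>f(m_2)+\pi f(m_3),\qquad\Delta_2<\pi S(m_3).
\end{equation}
Fix $\varepsilon>0$ with $\varepsilon\Delta_1+\Delta_2<\pi S(m_3)$.

\emph{The menu and the experiment.} Take $w^*\in(m_2,m_3)$ and $b(w)=\min\{a,w^*-w\}$. Then $\{\mathbf 0,b\}$ is an ordered menu of insurances. The function $D(m)=F(m)-\Pr(W+b(W)\le m)$ equals $\Delta(m-a,m)$ below $w^*$ and $-S(m)$ above it. Let the low signal have probability $q\one_{\{w\le w^*\}}$. For the selective strategy at a price $\mu<w^*-m_2$, the function $N(m)=F(m)-\Pr(T\le m)$ satisfies
\[
N(m)=\begin{cases}q\Delta(m+\mu-a,m+\mu)-\Delta(m,m+\mu),&m<w^*-\mu,\\-\Delta(m,m+\mu),&m>w^*.\end{cases}
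\]
Set $q=\kappa\mu$. By \eqref{eq:three}, we can fix a small $\mu>0$ such that $q<1$, $N(m_1)<0$, and $N(m_2)+\pi N(m_3)>0$. Now lower $q$. This lowers $N(m_1)$, while $N(m_2)+\pi N(m_3)$ is affine in $q$ and nonpositive at $q=0$. So for some $q\in(0,1)$,
\begin{equation}\label{eq:calibrate}
0<N(m_2)+\pi N(m_3)<-\varepsilon N(m_1).
\end{equation}

\emph{The utilities.} For $\delta\in(0,1)$, put $\iota_i=\delta^{-1}\one_{(m_i-\delta,m_i)}$ and
\[
u'=\delta+\varepsilon\iota_1+\iota_2+\pi\iota_3,\qquad v'=\begin{cases}\delta u'&\text{on }(-\infty,m_1],\\u'&\text{on }(m_1,\infty).\end{cases}
\]
This defines a piecewise linear ranked pair. Each $\Psi\in\{D,N\}$ is integrable and is continuous at $m_1$, $m_2$, and $m_3$. As $\delta\to0$,
\[
\int u'\Psi\to\varepsilon\Psi(m_1)+\Psi(m_2)+\pi\Psi(m_3),\qquad\int v'\Psi\to\Psi(m_2)+\pi\Psi(m_3).
\]
For $\Psi=D$ both limits are negative, so both agents satisfy \eqref{eq:zazi} when $\delta$ is small. For $\Psi=N$, \eqref{eq:calibrate} shows that the selective strategy then has negative surplus for $u$ and positive surplus for $v$. Since $v$ is Lipschitz, its surplus remains positive at slightly higher prices. Hence $M(u)\le\mu<M(v)$.
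\end{proof}

\end{document}
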